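\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\pagestyle{plain}
\title{Zariski local models for Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and the main results}

We determine the local ring of a Richardson variety at an arbitrary point, without completing it and without adjoining variables. As a consequence, on Richardson varieties of a given dimension, points with equivalent singularities have isomorphic Zariski neighborhoods.

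Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$ of any characteristic. Choose opposite Borel subgroups $B$ and $B_-$, with common torus $T$ and Weyl group $W$, and a parabolic subgroup $P\supseteq B$. Write $W^P$ for the set of shortest representatives of $W/W_P$. Each $u\in W^P$ indexes a {\bf Schubert cell} $X_u^\circ=BuP/P$ and an {\bf opposite Schubert cell} $X^u_\circ=B_-uP/P$, with closures $X_u$ and $X^u$. The {\bf Richardson variety} $X_w^v=X_w\cap X^v$ is nonempty exactly when $v\leq w$, and it is then integral of dimension $\ell(w)-\ell(v)$ \cite[Lemma~1]{BL}. It is stratified by the {\bf open Richardson varieties}
\[R_\sigma^\tau=X_\sigma^\circ\cap X^\tau_\circ,\qquad v\leq\tau\leq\sigma\leq w.\]
Points are closed points throughout, and subvarieties have their reduced structure.

Knutson, Woo and Yong \cite[Theorem~1.1]{KWY} considered local invariants $\cP$ subject to two hypotheses: multiplying by an affine space does not change $\cP$, and the value of $\cP$ on a product is a function $f_\cP$ of its values on the factors. For $x\in R_\sigma^\tau$ they proved
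\begin{equation}\label{eqn:KWY}
\cP(x,X_w^v)=f_\cP\big(\cP(\sigma P,X_w),\cP(\tau P,X^v)\big).
\end{equation}
Chan and Pflueger \cite{CP} gave a relative version in type $A$, for \'etale-local invariants satisfying the same hypotheses. The product decomposition behind (\ref{eqn:KWY}) has been extended to affine and Kac--Moody flag varieties \cite{GKL,BH} and to braid varieties \cite{GKSS}.

When $x$ is not $T$-fixed, the argument of \cite{KWY} compares $x$ with the fixed points $\sigma P$ and $\tau P$ only after multiplying by an affine space. Such a factor can be cancelled from a complete local ring. It cannot in general be cancelled from a local ring, since stably rational varieties need not be rational \cite{BCSS}. Thus (\ref{eqn:KWY}) leaves open whether two points of $R_\sigma^\tau$ have isomorphic neighborhoods in $X_w^v$, even when both are smooth points.

Our main result removes both hypotheses on $\cP$. By a {\bf cone} we mean an affine variety whose coordinate ring is graded, $A=\bigoplus_{i\geq0}A_i$, with $A_0=\Bbbk$. Its vertex is denoted $o$. The {\bf Kazhdan--Lusztig varieties}
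\[N_{\sigma,w}=X^\sigma_\circ\cap X_w\mbox{ \ \ and \ \ }N^{\tau,v}=X_\tau^\circ\cap X^v\]
are cones with vertices $\sigma P$ and $\tau P$, graded by suitable cocharacters of $T$. Define the {\bf model} of $X_w^v$ at $x\in R_\sigma^\tau$ to be the cone
\[M=N_{\sigma,w}\times N^{\tau,v}\times\A^{\ell(\sigma)-\ell(\tau)}.\]

\begin{Theorem}\label{thm:main}
Let $x\in R_\sigma^\tau$. There are a $T$-stable Zariski open neighborhood $\Omega$ of $x$ in $G/P$, a $T$-module $E$ of dimension $\ell(\sigma)-\ell(\tau)$, and a $T$-equivariant open immersion
\[\varphi:\Omega\to X^\sigma_\circ\times X_\tau^\circ\times E,\qquad \varphi(x)\in\{\sigma P\}\times\{\tau P\}\times E,\]
such that $\Omega\cap X_w^v=\varphi^{-1}(N_{\sigma,w}\times N^{\tau,v}\times E)$ for all $v\leq\tau$ and $w\geq\sigma$. In particular, there is an isomorphism of $\Bbbk$-algebras
\[\cO_{x,X_w^v}\cong\cO_{o,M}.\]
\end{Theorem}

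The case $\sigma=\tau$ is essentially in \cite{KWY}. Our second result is a converse: the model is a complete invariant. Call $(x,X)$ and $(x',X')$ {\bf smoothly equivalent} if the $\Bbbk$-algebras $\widehat\cO_{x,X}[[t_1,\ldots,t_a]]$ and $\widehat\cO_{x',X'}[[t_1,\ldots,t_b]]$ are isomorphic for some $a$ and $b$.

\begin{Theorem}\label{thm:converse}
Let $X$ and $X'$ be Richardson varieties, possibly for different groups, with models $M$ at $x$ and $M'$ at $x'$. The following are equivalent.
\begin{itemize}
\item[(a)] Some Zariski neighborhoods of $x$ and $x'$ are isomorphic, with $x\mapsto x'$.
\item[(b)] $\widehat\cO_{x,X}\cong\widehat\cO_{x',X'}$ as $\Bbbk$-algebras.
\item[(c)] $\dim X=\dim X'$, and $(x,X)$ is smoothly equivalent to $(x',X')$.
\item[(d)] $M\cong M'$ as varieties, with $o\mapsto o$.
\end{itemize}
Up to isomorphism as in {\rm (d)}, $M$ is the only cone of dimension $\dim X$ whose vertex is smoothly equivalent to $(x,X)$.
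\end{Theorem}

By \cite[Lemma~A.4]{KL}, or (\ref{eqn:restrict}) below, $\sigma P$ has a neighborhood in $X_w$ that is the product of $N_{\sigma,w}$ with an affine space. Translating by $B$ shows that $(x,X_w)$ is smoothly equivalent to $(o,N_{\sigma,w})$. The same applies to $X^v$. We obtain the following statement, which contains (\ref{eqn:KWY}).

\begin{Corollary}
Let $\cP$ be any invariant of pointed varieties that depends only on a Zariski neighborhood of the point. Then $\cP(x,X_w^v)=\cP(o,M)$. This value is constant along each $R_\sigma^\tau$. It depends only on $\dim X_w^v$ and on the smooth equivalence classes of $(x,X_w)$ and $(x,X^v)$.
\end{Corollary}

\begin{Example}
Write $\Bbbk^{2n}=V'\oplus V''$, with both summands of dimension $n$. The $n$-planes meeting both summands nontrivially form a Richardson variety $X$, the intersection of two Schubert divisors. Let $V\in X$ meet the summands in dimensions $a$ and $b$. At $V$ the divisors are smoothly equivalent to the cones $D_a$ and $D_b$ of singular $a\times a$ and $b\times b$ matrices. Hence a Zariski neighborhood of $V$ in $X$ is isomorphic to a neighborhood of the origin in $D_a\times D_b\times\A^{n^2-a^2-b^2}$.\qed
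\end{Example}

A variety is {\bf uniformly rational} if it is covered by open sets isomorphic to open subsets of affine space. A cone with a smooth vertex is an affine space, so Theorem~\ref{thm:main} gives:

\begin{Corollary}
The smooth locus of every Richardson variety is uniformly rational.
\end{Corollary}

This notion goes back to Gromov \cite{Gromov}, who asked whether all smooth rational varieties have it; see also \cite{BB,Banecki}. Petitjean \cite{Petitjean} showed that its torus-equivariant form, which is what we need, can fail for smooth rational varieties. For open Richardson varieties in a complex $G/B$, the locally acyclic cluster structures of \cite{CGGLSS,GLS} should give another route to uniform rationality. We do not use them.

Section~2 contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:converse}. Its main step combines the product decomposition of \cite{KWY} with a form of Deodhar's recursion \cite{Deodhar}, so that the recursion yields an open cover instead of a stratification. In Section~3 we extend the local description to chains of any number of Schubert conditions and, over $\CC$, to projected Richardson varieties. We also show that Theorem~\ref{thm:main} is sharp in two senses: $x$ need not have a neighborhood isomorphic to all of $M$, and $\Omega$ cannot always contain all of $R_\sigma^\tau$. If equivariance is dropped, $\Omega$ can contain any finite subset of $R_\sigma^\tau$.

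\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:converse}}

Call a $T$-variety {\bf locally linear} if it is covered by $T$-stable open sets, each equivariantly isomorphic to an open subset of a $T$-module. (In \cite{Petitjean} this is called $T$-linear uniform rationality.) The property passes to products and to $T$-stable open subsets. For $T$-stable subvarieties of $G/P$ it is preserved by $W$-translation, which only twists the action by an automorphism of $T$. The key statement is the following.

\begin{Lemma}\label{lemma:key}
Every $R_\sigma^\tau$ is locally linear. If it has more than one point, then it is isomorphic to an open subset of $\A^1\times Z$, where $Z$ is quasi-projective and locally linear.
\end{Lemma}

We need the $G/P$ form of \cite[Lemma~2.1]{KWY}. The map below is theirs, and we include a short proof that it is invertible. Put $\Omega_u=uX_\circ^{\id}$, an open set containing $X_u^\circ$ and $X^u_\circ$.

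\begin{Lemma}\label{lemma:product}
For $u\in W^P$ there is a $T$-equivariant isomorphism
\[\eta^u=(\eta^u_1,\eta^u_2):\Omega_u\to X^u_\circ\times X_u^\circ\]
with $\eta^u_1(y)\in By$ and $\eta^u_2(y)\in B_-y$. It sends $y\in X^u_\circ$ to $(y,uP)$, and $y\in X_u^\circ$ to $(uP,y)$.
\end{Lemma}

\begin{proof}
Let $\Phi^\pm$ be the positive and negative roots, and let $\Phi_P$ be the roots of the Levi factor of $P$. Set $\Phi_u=u(\Phi^-\setminus\Phi_P)$. Let $U$, $U_1$ and $U_2$ be the $T$-stable unipotent groups with roots $\Phi_u$, $\Phi_u\cap\Phi^-$ and $\Phi_u\cap\Phi^+$. The map $g\mapsto guP$ identifies them with $\Omega_u$, $X^u_\circ$ and $X_u^\circ$. Each is, as a variety, the product of its root subgroups taken in any order \cite[14.4]{Borel}. So $g\in U$ has unique factorizations
\begin{equation}\label{eqn:factor}
g=g_2g_1=g_1'g_2',\qquad g_i,g_i'\in U_i,
\end{equation}
and the factors are equivariant regular functions of $g$. Define
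\[\eta^u(guP)=(g_1uP,\ g_2'uP).\]
Since $U_2\subseteq B$ and $U_1\subseteq B_-$, every assertion except invertibility is immediate.

The tangent space of $\Omega_u$ at $uP$ is the direct sum of those of $X^u_\circ$ and $X_u^\circ$. The values of $\eta^u$ on these two cells show that its differential at $uP$ is bijective. Choose a cocharacter of $T$ that is positive on $\Phi_u$. Then $(\eta^u)^*$ is a graded map between positively graded polynomial rings of equal dimension. It is surjective by the graded Nakayama lemma, and hence bijective.
\end{proof}

In particular, if $Y$ is a $B$-stable and $Y'$ a $B_-$-stable locally closed subvariety of $G/P$, then $\eta^u$ restricts to an isomorphism
\begin{equation}\label{eqn:restrict}
\Omega_u\cap Y\cap Y'\cong(X^u_\circ\cap Y)\times(X_u^\circ\cap Y').
\end{equation}

\medskip\noindent
\emph{Proof of Lemma~\ref{lemma:key}:}
Let $\alpha$ be a simple root, with reflection $s$ and root subgroup $U_\alpha$. Suppose $u\in W^P$ and $su<u$. Then $su\in W^P$ and $\alpha\in\Phi_u$. The translates $sX_{su}^\circ$ and $sX^{su}_\circ$ are the orbits of $uP$ under the subgroups of $U$ whose roots are, respectively,
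\[\Phi_u\cap s\Phi^+=(\Phi_u\cap\Phi^+)\setminus\{\alpha\}\mbox{ \ \ and \ \ }
\Phi_u\cap s\Phi^-=(\Phi_u\cap\Phi^-)\cup\{\alpha\}.\]
Hence the action of $U_\alpha$ gives $T$-equivariant isomorphisms
\begin{equation}\label{eqn:peel}
U_\alpha\times sX_{su}^\circ\cong X_u^\circ\mbox{ \ \ and \ \ }U_\alpha\times X^u_\circ\cong sX^{su}_\circ .
\end{equation}

We induct on $\ell(\sigma)$, for all $\tau$ at once. If $\sigma=\id$, then $R_\sigma^\tau$ has at most one point. Otherwise choose $s$ with $s\sigma<\sigma$.

\smallskip\noindent
\emph{Case I -- $s\tau<\tau$:} Both $X_\sigma^\circ$ and $sX^{s\tau}_\circ$ are $U_\alpha$-stable. Apply the first isomorphism of (\ref{eqn:peel}) with $u=\sigma$ and the second with $u=\tau$. This gives
\[U_\alpha\times sR_{s\sigma}^{s\tau}\ \cong\ X_\sigma^\circ\cap sX^{s\tau}_\circ\ \cong\ U_\alpha\times R_\sigma^\tau .\]
In each description, projection to the second factor sends a point to the unique point of its $U_\alpha$-orbit in that factor. The two projections therefore restrict to mutually inverse equivariant morphisms between $R_\sigma^\tau$ and $sR_{s\sigma}^{s\tau}$. Both assertions follow by induction.

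\smallskip\noindent
\emph{Case II -- $s\tau>\tau$:} Let
\[Y'=X^\tau_\circ\cup B_-s\tau P/P\]
be the orbit of $\tau P$ under the parabolic subgroup $B_-\cup B_-sB_-$. It is stable under $B_-$, $U_\alpha$ and $s$. By Deodhar's lemma \cite{Deodhar}, either $s\tau W_P=\tau W_P$ and $Y'=X^\tau_\circ$, or else $s\tau\in W^P$ and $Y'=X^\tau_\circ\sqcup X^{s\tau}_\circ$. In both situations $X^\tau_\circ$ is open in $Y'$. Put $Z=X_{s\sigma}^\circ\cap Y'$. By (\ref{eqn:peel}), $R_\sigma^\tau$ is a $T$-stable open subset of
\[X_\sigma^\circ\cap Y'\cong U_\alpha\times sZ.\]
So it suffices to prove that $Z$ is locally linear.

The open subset $R_{s\sigma}^\tau$ of $Z$ is locally linear by induction. This finishes the proof if $Y'=X^\tau_\circ$. Otherwise, the remaining points of $Z$ lie in $X^{s\tau}_\circ\subseteq\Omega_{s\tau}$, and (\ref{eqn:restrict}) gives
\begin{equation}\label{eqn:secondchart}
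\Omega_{s\tau}\cap Z\cong R_{s\sigma}^{s\tau}\times(X_{s\tau}^\circ\cap Y').
\end{equation}
The first factor is locally linear by induction. By (\ref{eqn:peel}) with $u=s\tau$, the second factor is $U_\alpha\times s(X_\tau^\circ\cap Y')$. Finally $X_\tau^\circ\cap Y'=\{\tau P\}$, because $s\tau\not\leq\tau$. Thus $Z$ is the union of two locally linear open sets.\qed

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:main}:}
Consider the $T$-stable open set
\[\Omega'=\{y\in\Omega_\sigma:\eta_2^\sigma(y)\in\Omega_\tau\}.\]
The map $\eta^\sigma$ identifies $\Omega'$ with $X^\sigma_\circ\times(X_\sigma^\circ\cap\Omega_\tau)$. By (\ref{eqn:restrict}), $\eta^\tau$ identifies $X_\sigma^\circ\cap\Omega_\tau$ with $R_\sigma^\tau\times X_\tau^\circ$. Composing, we get an equivariant isomorphism
\begin{equation}\label{eqn:tube}
\theta=(\eta_1^\sigma,\ \eta_2^\tau\eta_2^\sigma,\ \eta_1^\tau\eta_2^\sigma):\Omega'\to X^\sigma_\circ\times X_\tau^\circ\times R_\sigma^\tau .
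\end{equation}
By Lemma~\ref{lemma:product}, every $y\in R_\sigma^\tau$ lies in $\Omega'$ and has $\theta(y)=(\sigma P,\tau P,y)$. For arbitrary $y\in\Omega'$, the first coordinate of $\theta(y)$ is in $By$ and the second is in $B_-y$. Therefore
\[\theta(\Omega'\cap X_w^v)=N_{\sigma,w}\times N^{\tau,v}\times R_\sigma^\tau .\]

Lemma~\ref{lemma:key} provides a $T$-stable open neighborhood $V$ of $x$ in $R_\sigma^\tau$ and an equivariant open immersion $\iota:V\to E$ into a $T$-module. Here $\dim E=\dim R_\sigma^\tau=\ell(\sigma)-\ell(\tau)$. Take
\[\Omega=\theta^{-1}(X^\sigma_\circ\times X_\tau^\circ\times V)\mbox{ \ \ and \ \ }\varphi=(\id\times\id\times\iota)\circ\theta.\]
Translating $\iota(x)$ to the origin of $E$ gives the statement about local rings.\qed

\medskip

Theorem~\ref{thm:converse} needs a general fact about cones. Its ingredients are known: cancellation for power series rings \cite{Hamann}, and conjugacy arguments in automorphism groups of singularities, as in \cite{HM}. We give a proof valid in every characteristic.

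\begin{Lemma}\label{lemma:cones}
If two cones of the same dimension have smoothly equivalent vertices, then they are isomorphic as varieties, by a map matching the vertices.
\end{Lemma}

\begin{proof}
First suppose $C=D[[t]]=D'[[t']]$, where $D$ and $D'$ are complete local $\Bbbk$-algebras. For at least one $f\in\{t,t',t+t'\}$, both $\partial f/\partial t$ and $\partial f/\partial t'$ are units. Indeed, if $t$ and $t'$ both fail, then $\partial t/\partial t'$ and $\partial t'/\partial t$ are nonunits, and so $t+t'$ works. Weierstrass division gives $D\cong C/(f)\cong D'$.

Let $A$ and $A'$ be the coordinate rings of the cones. Their dimensions agree, so repeated cancellation lets us identify their completions:
\[C=\prod_iA_i=\prod_jA'_j .\]
The gradings give actions $\lambda$ and $\mu$ of $\Bbbk^\times$ on $C$. These are algebraic on each $C/\mathfrak m^n$, where $\mathfrak m$ is the maximal ideal. For $n\geq2$ let $H_n\subseteq{\rm Aut}(C/\mathfrak m^n)$ be the group generated by their images. It is closed and connected \cite[2.2]{Borel}. The map $H_{n+1}\to H_n$ is surjective. Its kernel acts trivially on $\mathfrak m/\mathfrak m^2$, and so is unipotent.

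We construct elements $h_n\in H_n$, with $h_{n+1}\mapsto h_n$, such that $\lambda$ and $h_n\mu h_n^{-1}$ take values in a common torus $S_n\subseteq H_n$. For $n=2$, use the conjugacy of maximal tori. Given $h_n$ and $S_n$, lift $h_n$ to $h\in H_{n+1}$. Let $K$ be the identity component of the preimage of $S_n$ in $H_{n+1}$. It is solvable and contains the images of $\lambda$ and $h\mu h^{-1}$. Choose a maximal torus $S_{n+1}$ of $K$ containing the first image. By \cite[10.6]{Borel}, some unipotent element $k\in K$ conjugates the second image into $S_{n+1}$. Since $k$ maps trivially to the torus $S_n$, we may take $h_{n+1}=kh$.

The $h_n$ define an automorphism of $C$. After replacing $A'$ by its image under this automorphism, $\lambda$ and $\mu$ commute. Each $\lambda$-weight space $A_i$ is now $\mu$-stable, and it is finite-dimensional. An element of $\prod_jA'_j$ whose $\mu$-orbit spans a finite-dimensional space has only finitely many nonzero components, by linear independence of characters. Thus $A\subseteq A'$. By symmetry $A=A'$, and both vertices are defined by $A\cap\mathfrak m$.
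\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:converse}:}
Clearly (a) implies (b), and (b) implies (c). Theorem~\ref{thm:main} gives $\cO_{x,X}\cong\cO_{o,M}$ and $\cO_{x',X'}\cong\cO_{o,M'}$, so (d) implies (a). The same isomorphisms and Lemma~\ref{lemma:cones} show that (c) implies (d), and also prove the final assertion.\qed

\section{Further consequences and comments}

\subsection{Any number of Schubert conditions}
In this subsection $P=B$, and $w_0$ is the longest element of $W$. Write $\pos(gB,g'B)=u$ if $g^{-1}g'\in BuB$. Fix $n\geq2$. A {\bf chain} is a sequence $x=(x_0,\ldots,x_n)$ in $G/B$ with $x_0=B$ and $x_n=w_0B$. Its {\bf type} is the sequence of the $n$ elements $\pos(x_{i-1},x_i)$. Let $X(w_1,\ldots,w_n)$ be the variety of chains with $\pos(x_{i-1},x_i)\leq w_i$ for all $i$.

For $n=2$ we have $X(w,v^{-1}w_0)=X_w^v$. Taking the $w_i$ to be simple reflections gives the brick manifolds of \cite{Escobar}. The chains of a fixed type form a braid variety \cite{CGGLSS}.

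\begin{Theorem}\label{thm:chains}
Let $x\in X(w_1,\ldots,w_n)$ have type $(\sigma_1,\ldots,\sigma_n)$. A Zariski neighborhood of $x$ is isomorphic, with $x\mapsto o$, to an open subset of
\[N_{\sigma_1,w_1}\times\cdots\times N_{\sigma_n,w_n}\times\A^d,\qquad d=\ell(\sigma_1)+\cdots+\ell(\sigma_n)-\ell(w_0).\]
In particular, braid varieties are uniformly rational in every characteristic.
\end{Theorem}

\begin{proof}
We first show that the chains of a fixed type form a locally linear variety. For $a\in W^r$, let $C_a$ consist of the sequences $x_0=B,x_1,\ldots,x_r$ with $\pos(x_{i-1},x_i)=a_i$. Let $C_a(Y')$ be the locus where $x_r\in Y'$. We regard these as subvarieties of $(G/B)^r$, on which $G$ acts diagonally. We must treat $C_a(X^\tau_\circ)$, and we induct on $\sum\ell(a_i)$.

If all $a_i=\id$ there is at most one point. Otherwise, deleting initial entries equal to $\id$, we may choose $s$ with $sa_1<a_1$. Put $a'=(sa_1,a_2,\ldots,a_r)$. Applying (\ref{eqn:peel}) to $x_1$ gives $U_\alpha\times sC_{a'}\cong C_a$. Now repeat the two cases in the proof of Lemma~\ref{lemma:key}, with $C_a(\,\cdot\,)$ and $C_{a'}(\,\cdot\,)$ replacing intersection with $X_\sigma^\circ$ and $X_{s\sigma}^\circ$. The only step needing a new justification is (\ref{eqn:secondchart}). For $u=s\tau$ it becomes
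\[C_{a'}(\Omega_u\cap Y')\cong C_{a'}(X^u_\circ)\times(X_u^\circ\cap Y'),\qquad x\mapsto\big(g_2^{-1}x,\ \eta_2^u(x_r)\big),\]
where $x_r=g_2g_1uB$ as in (\ref{eqn:factor}). This map has a regular inverse: the last entry of $g_2^{-1}x$ is $\eta_1^u(x_r)$, so Lemma~\ref{lemma:product} recovers $x_r$, then $g_2$, and then $x$.

Next we split off the conditions one at a time, adapting the cyclic rotation of braid varieties (see \cite{CGGLSS}). Fix $u\in W$ with representative $\dot u$, and put $u^*=w_0uw_0$. Given a chain $y$ with $y_1=guB\in\Omega_u$, where $g\in U$, define a chain $y'$ by
\[y'_i=(g\dot u)^{-1}y_{i+1}\quad(0\leq i<n),\qquad y'_n=w_0B.\]
Since $g_1'\in B_-$ fixes $w_0B$, we have $y'_{n-1}=\dot u^{-1}(g_2')^{-1}w_0B$. The group $\dot u^{-1}U_2\dot u$ has roots $\Phi^-\cap u^{-1}\Phi^+$. Hence $g_2'\mapsto y'_{n-1}$ is an isomorphism from $U_2$ onto
\[X_\circ^{u^{-1}w_0}=\{z:\pos(z,w_0B)=u^*\}.\]
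By Lemma~\ref{lemma:product}, the map $y\mapsto(\eta_1^u(y_1),y')$ is therefore an isomorphism
\[\{\mbox{chains with }y_1\in\Omega_u\}\cong X^u_\circ\times\{\mbox{chains whose type ends in }u^*\}.\]
If $y$ has type $(a_1,\ldots,a_n)$, then $\eta_1^u(y_1)\in X_{a_1}^\circ$ and $y'$ has type $(a_2,\ldots,a_n,u^*)$. Every chain with $a_1=u$ is in the domain and has $\eta_1^u(y_1)=uB$.

Apply this with $u=\sigma_1$, then to the new chain with $u=\sigma_2$, and so on. After $j\leq n$ steps, an open neighborhood of $x$ in the space of all chains is identified with
\[X^{\sigma_1}_\circ\times\cdots\times X^{\sigma_j}_\circ\times\{\mbox{chains whose type ends in }\sigma_1^*,\ldots,\sigma_j^*\}.\]
Take $j=n$. The $i$th coordinate of $x$ is $\sigma_iB$, and $X(w_1,\ldots,w_n)$ is the locus where the $i$th coordinate lies in $N_{\sigma_i,w_i}$ for each $i$. The last factor is locally linear by the first part of the proof. Comparing dimensions shows that it has dimension $d$.
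\end{proof}

\subsection{Projected Richardson varieties}
Here $\Bbbk=\CC$, and $G$ is simple and simply connected. For $\sigma\in W^P$ and $\tau\leq\sigma$ in $W$, the projection $G/B\to G/P$ maps $R_\sigma^\tau\subseteq G/B$ isomorphically onto its image. These images stratify $G/P$, and their closures are the {\bf projected Richardson varieties} \cite{KLS}. In a Grassmannian they are the positroid varieties.

Galashin, Karp and Lam \cite{GKL}, extending the Grassmannian case due to Snider \cite{Snider}, compare this stratification with the affine flag variety. Write $\cX_h^\circ$, $\cX^f_\circ$ and $\cX^f$ for the Schubert cells, opposite cells and opposite Schubert varieties there. Each stratum of $G/P$ is labeled by an affine Weyl group element $f$. Denote it by $\Pi_f^\circ$, and its closure by $\Pi_f$. We use two of their results.
\begin{itemize}
\item[(i)] For $u\in W^P$ there is a closed embedding of $\Omega_u$ in some $\cX_h^\circ$. For each stratum meeting $\Omega_u$, it carries $\Omega_u\cap\Pi_f^\circ$ onto $\cX_h^\circ\cap\cX^f_\circ$ and $\Omega_u\cap\Pi_f$ onto $\cX_h^\circ\cap\cX^f$ \cite[Section~7]{GKL}.
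\item[(ii)] The product decomposition holds in the affine flag variety. For $f\leq g\leq h$, it identifies an open neighborhood of $\cX_h^\circ\cap\cX^g_\circ$ in $\cX_h^\circ\cap\cX^f$ with $(\cX_h^\circ\cap\cX^g_\circ)\times(\cX_g^\circ\cap\cX^f)$. The locus $\cX_h^\circ\cap\cX^g_\circ$ is the fiber over the vertex of the cone $\cX_g^\circ\cap\cX^f$ \cite[Section~8]{GKL}.
\end{itemize}

\begin{Corollary}\label{cor:projected}
Let $x\in\Pi_g^\circ\subseteq\Pi_f$. A Zariski neighborhood of $x$ in $\Pi_f$ is isomorphic, with $x\mapsto o$, to an open subset of $(\cX_g^\circ\cap\cX^f)\times\A^{\dim\Pi_g^\circ}$.
\end{Corollary}

\begin{proof}
Choose $u$ with $x\in\Omega_u$. By (i) and (ii), $x$ has a neighborhood isomorphic to $(\Omega_u\cap\Pi_g^\circ)\times(\cX_g^\circ\cap\cX^f)$, in which it lies over the vertex of the second factor. The first factor is uniformly rational, by Lemma~\ref{lemma:key} for $G/B$.
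\end{proof}

The proof of Theorem~\ref{thm:converse} used only that each local ring is that of a cone at its vertex. So that theorem remains true when $X$ and $X'$ are any of the varieties in Theorem~\ref{thm:chains} or Corollary~\ref{cor:projected}, with dimensions measured at $x$ and $x'$.

\subsection{Several points at once}

\begin{Theorem}\label{thm:finite}
Every finite subset $F$ of $R_\sigma^\tau$ has a neighborhood in $R_\sigma^\tau$ isomorphic to an open subset of affine space. Hence, if the requirements involving $T$ are omitted from Theorem~\ref{thm:main}, one pair $(\Omega,\varphi)$ serves for all points of $F$.
\end{Theorem}

\begin{proof}
The second assertion follows from the first and (\ref{eqn:tube}). By Lemma~\ref{lemma:key} and the irreducibility of $R_\sigma^\tau$, it is enough to prove the first for a finite subset $F$ of $Z\times\A^1$, where $Z$ is irreducible, quasi-projective and uniformly rational. Shrinking $Z$ around the projection of $F$, we may assume $Z={\rm Spec}\,A$. Fix a nonempty open $Z_0\subseteq Z$ isomorphic to an open subset of $\A^n$.

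We induct on the number of points of $F$ outside $Z_0\times\A^1$. If there are none, we are done. Otherwise let $(z,t_0)$ be one of them. After translating the coordinate $t$ on $\A^1$, assume $t_0\neq0$. We move this point by a translation in a chart, damped by a high power of the equation of the boundary, in the spirit of Gromov's localization of sprays \cite[3.5]{Gromov}.

Choose $h\in A$ with $h(z)\neq0$ such that $A_h$ is a localization of $\Bbbk[y_1,\ldots,y_n]$ at one element. Define a rational self-map of $Z\times\A^1\times\A^n$ by
\[\Psi(y,t,c)=\Big(y+\epsilon,\ \frac{t\,h(y)}{h(y+\epsilon)},\ -c\Big),\qquad\epsilon=(t\,h(y))^mc.\]
It preserves $t\,h(y)$, so it is a birational involution.

We claim that for large $m$ it is regular along all of $\{c=0\}$, and is the identity there. For $a\in A$ and indeterminates $e=(e_1,\ldots,e_n)$, we can write
\[a(y+e)=\frac{a+q_a(e)}{1+r_a(e)},\]
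where $q_a,r_a\in A_h[e]$ have no constant term. Let $a$ run over a finite generating set of $A$ containing $h$. Choose $m$ so that $h^m$ multiplies every coefficient of the $q_a$, the $r_a$ and $q_h/h$ into $A$. On substituting $e=\epsilon$, all these polynomials land in the ideal $(c_1,\ldots,c_n)$ of $A[t,c]$. The claim now follows from
\[\Psi^*a=\frac{a+q_a(\epsilon)}{1+r_a(\epsilon)}\mbox{ \ \ and \ \ }\Psi^*t=t\,\frac{1+r_h(\epsilon)}{1+q_h(\epsilon)/h}.\]

If $D$ is the domain of $\Psi$, then $\Psi$ is an automorphism of the open set $D\cap\Psi^{-1}(D)$, which contains $\{c=0\}$. So for all $c$ in a Zariski neighborhood of $0$, it induces an isomorphism $\Psi_c$ from a neighborhood of $F$ onto an open subset of $Z\times\A^1$. Shrinking the set of allowed $c$, we may assume that $\Psi_c$ keeps $F\cap(Z_0\times\A^1)$ inside $Z_0\times\A^1$. Since $t_0h(z)\neq0$, a general such $c$ also sends $(z,t_0)$ into $Z_0\times\A^1$. Apply the inductive hypothesis to $\Psi_c(F)$, and pull back by $\Psi_c$.
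\end{proof}

\subsection{Limits on the size of the neighborhood}
A $T$-fixed point has a neighborhood that is isomorphic to its entire model, and this neighborhood trivially contains the entire stratum. Each of these two features fails at other points.

\begin{Example}[The neighborhood cannot be the whole model]
Let $G$ be of type $G_2$, with short and long simple roots $\alpha$ and $\beta$. Let $P$ correspond to the highest root $\lambda$. Then $W^P$ is a chain $u_0<\cdots<u_5$, and the weights $u_i\lambda$ are
\[3\alpha+2\beta,\quad3\alpha+\beta,\quad\beta,\quad-\beta,\quad-3\alpha-\beta,\quad-3\alpha-2\beta.\]
The threefold $X=X_{u_4}^{u_1}$ has model $\A^3$ at a general point. We show that no open subset of $X$ is isomorphic to $\A^3$.

Let $p_i$ be the extremal weight section of the line bundle of $\lambda$ that is nonzero at $u_iP$. Since $u_3\lambda-u_4\lambda=u_1\lambda-u_2\lambda=3\alpha$, Chevalley's formula \cite{Chevalley} says that $p_4$ has divisor $3X_{u_3}$ on $X_{u_4}$, and $p_1$ has divisor $3X^{u_2}$ on $X^{u_1}$. Schubert varieties are normal, so $X_{u_4}$ is smooth along the orbit $X_{u_3}^\circ$. That orbit contains the generic point of $X_{u_3}^{u_1}$. Near this point $f=p_4/p_1$ is therefore a unit times a cube. The same holds near the generic point of $X_{u_4}^{u_2}$, and $f$ has no other zeros or poles on $X$.

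If $X$ contained an open $\A^3$, unique factorization would give $f=h^3$ with $h\in\Bbbk(X)$. For general $y\in X$, the rational function $t\mapsto h(ty)/h(y)$ on $T$ would have as its cube the character $\pm(u_1\lambda-u_4\lambda)=\pm(6\alpha+2\beta)$. It would then be a unit of $\Bbbk[T]$, and so itself a character. But $6\alpha+2\beta$ is not divisible by $3$ in the character lattice $\mathbb Z\alpha\oplus\mathbb Z\beta$.\qed
\end{Example}

\begin{Example}[The neighborhood cannot contain the whole stratum]\label{exa:stratum}
Let $G/P$ be the Grassmannian of $4$-planes in $\CC^9$, with $B\subset GL_9$ upper triangular. Take $\sigma=\{4,7,8,9\}$ and $\tau=\{1,2,3,6\}$. Thus $V\in R=R_\sigma^\tau$ when $\sigma$ and $\tau$ are the sets of possible positions of the last and of the first nonzero coordinate of a vector in $V$. Suppose that $\Omega\supseteq R$ in Theorem~\ref{thm:main}. Taking $w=\sigma$ and $v=\tau$ makes $R$ an open subset of a $T$-module, so its tangent bundle is equivariantly trivial.

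For a unit vector $a\in S^5\subset\CC^3$, put
\[V_a=\{(y,\ \bar a\cdot y,\ 0,\ \bar a\cdot z,\ z):y,z\in\CC^3,\ y-z\in\CC a\}.\]
Projection of $V_a$ to the last three coordinates is surjective, with kernel spanned by $v'=(a,1,0,0,\mathbf 0)$. Projection to the first three is surjective, with kernel spanned by $v''=(\mathbf 0,0,0,1,a)$. Hence $V_a\in R$. Each $V_a$ is fixed by the one-parameter subgroup of $T$ that scales the fifth coordinate. By our assumption, its weight one spaces in the tangent spaces $T_{V_a}R$ form a trivial bundle on $S^5$.

We compute this bundle. The weight one part of the tangent space ${\rm Hom}(V_a,\CC^9/V_a)$ of the Grassmannian is $V_a^*$. The part tangent to the $B$-orbit is spanned by the last four coordinate functions, so it is the annihilator of $v'$. Likewise the part tangent to the $B_-$-orbit is the annihilator of $v''$. The two orbits meet transversally, because ${\rm Lie}\,B+{\rm Lie}\,B_-={\rm Lie}\,G$. So our bundle is dual to
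\[V_a/\langle v',v''\rangle\cong\CC^3/\CC a.\]
This is a classical nontrivial, stably trivial bundle (compare \cite{Raynaud}). Indeed, a trivialization would give a section of $U(3)\to S^5$. Then $\pi_4(U(2))=\mathbb Z/2$ would inject into $\pi_4(U(3))=0$, a contradiction.\qed
\end{Example}

The obstruction in Example~\ref{exa:stratum} uses the torus action. We do not know whether every $R_\sigma^\tau$ is isomorphic, non-equivariantly, to an open subset of affine space. Theorem~\ref{thm:finite} is the best we can prove in that direction.

\begin{thebibliography}{99}

\bibitem{Banecki} J.~Banecki, \emph{Uniform rationality of products with the plane}, arXiv:2508.07729.

\bibitem{BH} H.~Bao and X.~He, \emph{Product structure and regularity theorem for totally nonnegative flag varieties}, arXiv:2203.02137.

\bibitem{BCSS} A.~Beauville, J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and P.~Swinnerton-Dyer, \emph{Vari\'et\'es stablement rationnelles non rationnelles}, Ann. of Math. {\bf 121} (1985), 283--318.

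\bibitem{BB} F.~Bogomolov and C.~B\"ohning, \emph{On uniformly rational varieties}, arXiv:1307.0102.

\bibitem{Borel} A.~Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{BL} M.~Brion and V.~Lakshmibai, \emph{A geometric approach to standard monomial theory}, Represent. Theory {\bf 7} (2003), 651--680.

\bibitem{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, arXiv:2207.11607.

\bibitem{CP} M.~Chan and N.~Pflueger, \emph{Relative Richardson varieties}, arXiv:1909.12414.

\bibitem{Chevalley} C.~Chevalley, \emph{Sur les d\'ecompositions cellulaires des espaces $G/B$}, Proc. Sympos. Pure Math. {\bf 56}, Part~1 (1994), 1--23.

\bibitem{Deodhar} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings}, I, Invent. Math. {\bf 79} (1985), 499--511; II, J. Algebra {\bf 111} (1987), 483--506.

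\bibitem{Escobar} L.~Escobar, \emph{Brick manifolds and toric varieties of brick polytopes}, Electron. J. Combin. {\bf 23} (2016), Paper 2.25.

\bibitem{GKL} P.~Galashin, S.~Karp and T.~Lam, \emph{Regularity theorem for totally nonnegative flag varieties}, J. Amer. Math. Soc. {\bf 35} (2022), 513--579.

\bibitem{GLS} P.~Galashin, T.~Lam and M.~Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.

\bibitem{GKSS} E.~Gorsky, S.~Kim, T.~Scroggin and J.~Simental, \emph{Splicing braid varieties}, arXiv:2505.08211.

\bibitem{Gromov} M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. {\bf 2} (1989), 851--897.

\bibitem{Hamann} E.~Hamann, \emph{On power-invariance}, Pacific J. Math. {\bf 61} (1975), 153--159.

\bibitem{HM} H.~Hauser and G.~M\"uller, \emph{Algebraic singularities have maximal reductive automorphism groups}, Nagoya Math. J. {\bf 113} (1989), 181--186.

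\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. {\bf 53} (1979), 165--184.

\bibitem{KLS} A.~Knutson, T.~Lam and D.~Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. {\bf 687} (2014), 133--157.

\bibitem{KWY} A.~Knutson, A.~Woo and A.~Yong, \emph{Singularities of Richardson varieties}, Math. Res. Lett. {\bf 20} (2013), 391--400; arXiv:1209.4146.

\bibitem{Petitjean} C.~Petitjean, \emph{Equivariantly uniformly rational varieties}, arXiv:1505.03108.

\bibitem{Raynaud} M.~Raynaud, \emph{Modules projectifs universels}, Invent. Math. {\bf 6} (1968), 1--26.

\bibitem{Snider} M.~Snider, \emph{Affine patches on positroid varieties and affine pipe dreams}, Ph.D. thesis, arXiv:1011.3705.

\end{thebibliography}
\end{document}
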